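\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\NN}{\mathcal{N}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\U}{U}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

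\begin{document}

\title[Twisted-linear periods and branching laws]{Twisted-linear periods and branching laws: finite field case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 20C33; Secondary 11F70}

\begin{abstract}
Let $\E/\F$ be a quadratic extension of finite fields of any characteristic. We determine which characters of $\GL_n(\E)$ appear in an arbitrary irreducible representation of $\GL_{2n}(\F)$, and show that they appear with multiplicity one. The same general proposition gives the multiplicity of every character of $\GL_a(\F)\times\GL_b(\F)$ in every irreducible representation of $\GL_{a+b}(\F)$, and the analogues for unitary groups. For $|\F|>2$ and $\K/\F$ of any degree $d\geq2$, we also determine all the irreducible representations of $\GL_n(\K)$ which appear in a cuspidal representation of $\GL_{dn}(\F)$.
\end{abstract}

\maketitle
\tableofcontents

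\section{Introduction}

Let $\F$ be the field with $q$ elements and $\E$ its quadratic extension. For a representation $\pi$ of a finite group $G$ and a representation $\rho$ of a subgroup $H$, put $m(\pi,\rho)=\dim\Hom_H(\pi,\rho)$. A character $\chi$ of $\E^\times$ is regarded as a character of $\GL_n(\E)$ through the determinant. Prasad \cite{Pr} proved that for a cuspidal representation $\pi(\theta)$ of $\GL_{2n}(\F)$, $n>1$, one has $m(\pi(\theta),\chi)\leq1$, with equality exactly when $\theta$ agrees on $\F_{q^n}^\times$ with $\chi|_{\F^\times}$ composed with the norm. His proof goes through basechange to $\E$, and needs the multiplicity there to be at most 1.

Our first aim is to remove the hypothesis of cuspidality. The irreducible representations $\pi_\lambda$ of $\GL_{2n}(\F)$ are indexed by partition-valued functions $\lambda$ on the characters $\xi$ of the multiplicative groups of finite extensions of $\F$. Put $\omega=\chi|_{\F^\times}$. Theorem \ref{twisted} says that for all $q$, $n$, $\chi$ and $\lambda$ one has $m(\pi_\lambda,\chi)\leq1$, with equality if and only if
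\begin{enumerate}
\item $\pi_\lambda\cong\pi_\lambda^\vee\otimes\omega$;
\item all rows of $\lambda(\chi)$ have even length;
\item all columns of $\lambda(\xi)$ have even length whenever $\xi^2=\omega$ and $\xi\neq\chi$.
\end{enumerate}
Theorems \ref{linear} and \ref{unitary} give equally complete answers for the subgroups $\GL_a(\F)\times\GL_b(\F)$ of $\GL_{a+b}(\F)$, $\U_a(\F)\times\U_b(\F)$ of $\U_{a+b}(\F)$, and $\GL_n(\E)$ of $\U_{2n}(\F)$. All of these come from one general proposition, proved in Section \ref{general}.

Our second aim is to keep $\pi$ cuspidal, but to allow an extension $\K/\F$ of any degree $d\geq 2$ and any irreducible representation $\rho$ of $\GL_n(\K)\subset\GL_{dn}(\F)$. Theorems \ref{higher} and \ref{quadratic} show that for $q>2$, unless $d=2$ and $\dim\rho=1$, the representation $\rho$ appears in $\pi$ if and only if $\F^\times$ acts on both by the same character. So Prasad's condition is the only obstruction beyond the central character. For $q=2$ this statement is false for $(d,n)=(3,1),(2,2),(2,3)$. We prove it for all other $(d,n)$ except $d=2$, $4\leq n\leq11$; these eight cases are left open.

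For trivial $\chi$, multiplicity one is due to Inglis, Liebeck and Saxl \cite{ILS}, and the constituents were found by Bannai and Tanaka \cite{BT}. For odd $q$, Henderson \cite{He} used a formula of Lusztig \cite{Lu} to find the invariants of all symmetric subgroups of general linear and unitary groups. By twisting, these works cover the characters of $H$ which extend to $G$. What is new in Sections \ref{s-linear}--\ref{s-unitary} is the treatment of all other characters, by an argument independent of the characteristic. Recently Shi and Wang \cite{SW} solved the related problem for Shalika models, and Balasubramanian, Kaipa and Khurana \cite{BKK} described the restriction of a cuspidal representation to any maximal parabolic subgroup. The groups $\GL_n(\K)$ lie in no such subgroup.

\section{A general multiplicity formula}\label{general}

We recall Green's results \cite{Gr} in the form given in \cite[Chapters III, IV]{Mac}, whose notation for symmetric functions we follow. Put $(t)_j=\prod_{i=1}^j(1-t^i)$. Let $\RR$ be the sum over $N\geq0$ of the spaces of class functions on $\GL_N(\F)$. It is a ring under parabolic induction.

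Let $f\subset\overline\F^\times$ be a Frobenius orbit, $x\in f$, $e=|f|$ and $t=q^e$. Call $g$ \emph{$f$-primary} if all its eigenvalues lie in $f$. The semisimple part of $g$ then makes the underlying space a vector space over $\F(x)$. The unipotent part has a Jordan type $\mu$ over $\F(x)$, with $\ell(g)$ blocks. One has $\RR=\bigotimes_f\Lambda(f)$, where $\Lambda(f)$ is a copy of the ring of symmetric functions, and $h_k(f)$ is the characteristic function of the $f$-primary elements of $\GL_{ke}(\F)$. The value of $p_\kappa(f)$ at an $f$-primary element of type $\mu$ is the Green polynomial $Q^\mu_\kappa(t)$. In particular the function $P_{ke}(x):=p_k(f)$ takes the value $(t)_{\ell(g)-1}$ on $f$-primary elements, and vanishes elsewhere.

Let $\Gamma$ be the direct limit, under the norm maps, of the character groups $\Gamma_r$ of $\F_{q^r}^\times$. For $\xi\in\Gamma_r$ we write $\xi_r$ for the corresponding character of $\F_{q^r}^\times$, and put
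$$R_r(\xi)=\sum_{x\in\F_{q^r}^\times}\xi_r(x)P_r(x).$$
The products of the $R_r(\xi)$ are the Deligne--Lusztig characters. For an orbit $\varphi\subset\Gamma$ of $\xi\mapsto\xi^q$, and $\xi\in\varphi$, put $p_k(\varphi)=(-1)^{k(|\varphi|-1)}R_{k|\varphi|}(\xi)$. Treating these as power sums, the irreducible characters of $\GL_N(\F)$ are
$$\pi_\lambda=\prod_\varphi s_{\lambda(\varphi)}(\varphi),$$
where $\lambda$ is a partition-valued function on $\Gamma$, constant on orbits, with $\sum_\xi|\lambda(\xi)|=N$. Our partitions are the transposes of those of \cite{Mac}, so the trivial representation has $\lambda(1)=(N)$. If $\theta$ has an orbit of size $N$, the cuspidal representation $\pi(\theta)$ has $\lambda(\theta)=(1)$.

The following lemma is proved by the method used to count representations of quivers, cf.\ \cite{Hu}. Let $k$ be a field with $t$ elements, and $A$ either $k\times k$ or the quadratic extension of $k$. For a finite $A$-module $V$ and a unipotent $u\in\Aut_AV$, put
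$$F_u(y)=\sum\prod_iy_i^{\dim_kV_i/V_{i-1}},$$
the sum being over the chains $0=V_0\subset V_1\subset\dots\subset V_s=V$ of $u$-stable $k$-subspaces. Here $s$, the number of variables $y_i$, is arbitrary.

\begin{lemma}\label{count}
Let $w$ be a function on isomorphism classes of finite $A$-modules with $w(0)=1$ and $w(V\oplus V')=w(V)w(V')$. Then, with $S$ running over the simple $A$-modules,
$$\sum_V\frac{w(V)}{|\Aut_AV|}\sum_uF_u(y)=\exp\sum_{j\geq1}\frac1j\left(\sum_S\frac{w(S)^jp_{j\dim_k S}(y)}{|S|^j-1}+\frac{w(A)^j\big(p_j(y)^2-p_{2j}(y)\big)}{2(t^j-1)}\right).$$
\end{lemma}

\begin{proof}
Consider the additive category of $A$-modules with a chain of $k$-subspaces. Let $S[i]$ be $S$ with the chain jumping from $0$ to $S$ at step $i$. For $i<j$, let $A[i,j]$ be $A$ with the chain jumping from $0$ to $k\cdot1$ at step $i$, and to $A$ at step $j$. Their endomorphism rings are fields, with $|S|$ and $t$ elements respectively.

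We claim that every nonzero object $V$ has one of these as a summand. Let $i$ be minimal with $V_i\neq0$. If $V_i$ is an $A$-submodule, any $A$-linear projection onto a simple $S\subset V_i$ splits off $S[i]$. Otherwise write $A=k+k\alpha$, and choose $v\in V_i$ and $j>i$ with $\alpha v\in V_j\setminus V_{j-1}$. Let $\tau:A\to k$ be a linear form with kernel $k\cdot1$. This kernel contains no nonzero ideal, so every $k$-linear form on $V$ is $\tau\circ p$ for a unique $A$-linear $p:V\to A$. Choose the form to vanish on $V_{j-1}$ and to take the value $\tau(\alpha)$ at $\alpha v$. Then $p(v)=1$ and $p(V_{j-1})\subset k\cdot 1$. So $p$ is a morphism to $A[i,j]$ which splits $a\mapsto av$, proving the claim.

The left side of the lemma is the sum over all objects of the weight $w(V)\prod_i y_i^{\dim V_i/V_{i-1}}$ times the proportion of automorphisms which are unipotent. By Krull--Schmidt an object is uniquely $\bigoplus X^{m_X}$, with $X$ among the objects above. Its automorphism group is an extension of $\prod\GL_{m_X}(\End X)$ by a unipotent group. Since $\GL_m(\F_T)$ has $T^{m(m-1)}$ unipotent elements, the sum is a product over $X$ of the series
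$$\sum_{m\geq0}\frac{T^{m(m-1)}}{|\GL_m(\F_T)|}Z^m=\prod_{i\geq1}(1-ZT^{-i})^{-1}=\exp\sum_{j\geq1}\frac{Z^j}{j(T^j-1)},$$
where $T=|\End X|$ and $Z$ is the weight of $X$. This product is the right side.
\end{proof}

Now let $A$ be $\F\times\F$ or $\E$, and $\chi$ a character of $A^\times$. Define $\chi_1,\chi_2\in\Gamma$ to be the two components of $\chi$ in the first case, and $\chi,\chi^q$ in the second. Then $\omega=\chi_1\chi_2$ is $\chi|_{\F^\times}$. Put $\xi^*=\omega\xi^{-1}$ for $\xi\in\Gamma$. If $A=\F\times\F$, take $z\in\C^\times$, and put $\delta(V)=a-b$ for the module $V=\F^a\times\F^b$. If $A=\E$, put $z=1$ and $\delta=0$. Define a linear form on $\RR$ by
$$\MM(\phi)=\sum_Vz^{\delta(V)}\big\langle\phi|_{\Aut_AV},\ \chi\circ{\det}_A\big\rangle .$$

\begin{prop}\label{gauss}
For $P$ in the span of the $P_r(x)$ one has, as formal series in $P$,
$$\MM(\exp P)=\exp\big(L_0(P)+L_1(P)+\tfrac12B(P,P)\big).$$
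Here the linear forms $L_0,L_1$ and the bilinear form $B$ are given by
\begin{align*}
L_0(P_r(x))&=-\frac{\omega_{r/2}(x)^{-1}}{q^{r/2}-1}&&\text{if $r$ is even and $x\in\F_{q^{r/2}}$},\\
L_1(P_r(x))&=\frac{z^r\chi_{1,r}(x)^{-1}+z^{-r}\chi_{2,r}(x)^{-1}}{q^r-1}&&\text{if $A\otimes\F_{q^r}$ is split},\\
B(P_r(x),P_{r'}(x'))&=\frac{\omega_r(x)^{-1}}{q^r-1}\,\#\{i\in\Z/r:x'=x^{q^i}\}&&\text{if $r=r'$},
\end{align*}
and are zero in all other cases.
\end{prop}

\begin{proof}
The primary decomposition of a pair $(V,h)$, $h\in\Aut_AV$, is canonical and $A$-linear. Hence $\MM(\prod\phi_f)=\prod\MM(\phi_f)$ for $\phi_f\in\Lambda(f)$, and we may fix $f$. Let $x\in f$, $e=|f|$, $k=\F(x)$ and $A_k=A\otimes k$. An $f$-primary pair $(V,h)$ is the same as an $A_k$-module with a unipotent automorphism $u$. By the definition of parabolic induction, the function
$$\exp\sum_j\frac{p_j(f)p_j(y)}j=\prod_i\sum_jh_j(f)y_i^j$$
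takes the value $F_u(y)$ at $h$.

The weight $w(V)=z^{\delta(V)}\chi(\det_Ah)^{-1}$ depends only on the $A_k$-module $V$, and $w(A_k)=\omega_e(x)^{-1}$. If $A_k$ is split, its simple modules have weights $z^e\chi_{1,e}(x)^{-1}$ and $z^{-e}\chi_{2,e}(x)^{-1}$. If it is a field, then $\chi_{1,2je}(x)=\chi_{2,2je}(x)=\omega_e(x)^j$. Now apply Lemma \ref{count}, regarding the $p_j(y)/j$ as independent variables. The sum over $S$ gives $L_1$, the terms $-p_{2j}$ give $L_0$, and the terms $p_j^2$ give $B$.
\end{proof}

Take a set of variables $y_\varphi$ for each orbit $\varphi\subset \Gamma$, also written $y_\xi$ for $\xi\in\varphi$. Put $D(y)=\prod_i(1-y_i)^{-1}$ and $C(y)=\prod_{i<j}(1-y_iy_j)^{-1}$.

\begin{cor}\label{series}
One has $\sum_\lambda\MM(\pi_\lambda)\prod_\varphi s_{\lambda(\varphi)}(y_\varphi)=\Omega_0\Omega_1$. Here $\Omega_0$ is the product of
\begin{enumerate}
\item $\sum_\nu s_\nu(y_\varphi)s_\nu(y_{\varphi^*})$ for each unordered pair $\varphi\neq\varphi^*$,
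\item $C(y_\varphi)$ for each $\varphi$ fixed pointwise by $*$,
\item $D(y_\varphi)C(y_\varphi)$ for each other $\varphi=\varphi^*$,
\end{enumerate}
and
$$\Omega_1=\begin{cases}D(zy_{\chi_1})D(z^{-1}y_{\chi_2})&\text{if }A=\F\times\F,\\ D(-y_\chi)&\text{if }A=\E,\ \chi\neq\chi^q,\\ D(y_\chi)D(-y_\chi)&\text{if }A=\E,\ \chi=\chi^q.\end{cases}$$
\end{cor}

\begin{proof}
By Cauchy's identity the left side is $\MM(\exp P)$ for $P=\sum_{\varphi,k}p_k(\varphi)p_k(y_\varphi)/k$. Write $[\,\cdot\,]$ for the truth value, 0 or 1, of a statement. Orthogonality of characters gives
\begin{gather*}
B(R_r(\xi),R_r(\xi'))=\#\{i\in\Z/r:\xi'^{q^i}=\xi^*\},\qquad L_0(R_r(\xi))=-[r\text{ even and }\xi^{q^{r/2}}=\xi^*],\\
L_1(R_r(\xi))=[A\otimes\F_{q^r}\text{ split}]\,\big(z^r[\xi=\chi_1]+z^{-r}[\xi=\chi_2]\big).
\end{gather*}
Thus $B(p_k(\varphi),p_{k'}(\varphi'))=k\,[k=k',\ \varphi'=\varphi^*]$.

If $\varphi\neq\varphi^*$, then $L_0(p_k(\varphi))=0$, and we get (1). If $\xi^*=\xi$ on $\varphi$, then $L_0(p_k(\varphi))=-[k\text{ even}]$. We get (2) because $C=\exp\sum_k(p_k^2-p_{2k})/2k$. In the remaining case $|\varphi|$ is even and $\xi^*=\xi^{q^{|\varphi|/2}}$. Then $L_0(p_k(\varphi))=[k\text{ odd}]=1-[k\text{ even}]$, and we get (3).

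Finally, $L_1$ gives $\Omega_1$. In the second and third cases its value on $p_k(\varphi)$, for $\varphi\ni\chi$, is $(-1)^k$ and $1+(-1)^k$ respectively.
\end{proof}

We will use Pieri's rule and Littlewood's identities \cite[I.5, Examples 4, 5, 7]{Mac}. Write $\nu\prec\alpha$ if $\alpha_1\geq\nu_1\geq\alpha_2\geq\nu_2\geq\cdots$, and let $o(\nu)=\nu_1-\nu_2+\nu_3-\cdots$ be the number of odd columns of $\nu$. Then
\begin{equation}\label{littlewood}
\begin{gathered}
D(zy)s_\nu=\sum_{\alpha\succ\nu}z^{|\alpha|-|\nu|}s_\alpha,\qquad D(zy)C(y)=\sum_\nu z^{o(\nu)}s_\nu,\\
D(y)D(-y)C(y)=\sum_{\text{all }\nu_i\text{ even}}s_\nu .
\end{gathered}
\end{equation}

Call $\lambda$ \emph{admissible} if for every $\xi\notin\{\chi_1,\chi_2\}$ one has $\lambda(\xi)=\lambda(\xi^*)$, and all columns of $\lambda(\xi)$ are even when $\xi=\xi^*$. By \eqref{littlewood} with $z=0$ and $z=1$, the factors of $\Omega_0$ not involving $\chi_1,\chi_2$ contribute 1 to $\MM(\pi_\lambda)$ if $\lambda$ is admissible, and 0 otherwise.

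\section{Linear periods for all representations}\label{s-linear}

Let $\chi_1,\chi_2$ be characters of $\F^\times$. Given $\lambda$, put $\alpha=\lambda(\chi_1)$ and $\beta=\lambda(\chi_2)$. Define a set of partitions by
$$\NN=\begin{cases}\{\nu:\nu\prec\alpha,\ \nu\prec\beta\}&\text{if }\chi_1\neq\chi_2,\ |\alpha|-|\beta|=a-b,\\
\emptyset&\text{if }\chi_1\neq\chi_2,\ |\alpha|-|\beta|\neq a-b,\\
\{\nu\prec\alpha:2(\nu_1+\nu_3+\cdots)=|\alpha|+a-b\}&\text{if }\chi_1=\chi_2.\end{cases}$$

\begin{thm}\label{linear}
The multiplicity of the character $\chi_1\times\chi_2$ of $\GL_a(\F)\times\GL_b(\F)$ in the irreducible representation $\pi_\lambda$ of $\GL_{a+b}(\F)$ is $|\NN|$ if $\lambda$ is admissible, and $0$ otherwise. In the first case of the definition of $\NN$,
$$|\NN|=\prod_{i\geq1}\max\big(0,\ 1+\min(\alpha_i,\beta_i)-\max(\alpha_{i+1},\beta_{i+1})\big).$$
\end{thm}

\begin{proof}
The multiplicity is the coefficient of $z^{a-b}$ in $\MM(\pi_\lambda)$. If $\chi_1\neq\chi_2$, the remaining factor in Corollary \ref{series} is $D(zy)D(z^{-1}y')\sum_\nu s_\nu(y)s_\nu(y')$. Its coefficient of $s_\alpha(y)s_\beta(y')$ is the sum of $z^{|\alpha|-|\beta|}$ over $\nu\prec\alpha,\beta$. If $\chi_1=\chi_2$, the factor is $D(z^{-1}y)D(zy)C(y)$. Its coefficient of $s_\alpha$ is the sum of $z^{o(\nu)+|\nu|-|\alpha|}$ over $\nu\prec\alpha$, and $o(\nu)+|\nu|=2(\nu_1+\nu_3+\cdots)$.
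\end{proof}

\section{Twisted-linear periods for all representations}

\begin{thm}\label{twisted}
Let $n\geq1$, let $\chi$ be a character of $\E^\times$, and put $\omega=\chi|_{\F^\times}$. Then the representation of $\GL_{2n}(\F)$ induced from the character $\chi\circ\det$ of $\GL_n(\E)$ is multiplicity free. It contains $\pi_\lambda$ if and only if the following three conditions hold:
\begin{enumerate}
\item $\lambda(\xi)=\lambda(\omega\xi^{-1})$ for all $\xi$, that is, $\pi_\lambda\cong\pi_\lambda^\vee\otimes\omega$;
\item all rows of $\lambda(\chi)$ have even length;
\item all columns of $\lambda(\xi)$ have even length for every $\xi\in\Gamma$ with $\xi^2=\omega$ and $\xi\neq\chi$.
\end{enumerate}
\end{thm}

\begin{proof}
We have $\chi^*=\chi^q$ and $\lambda(\chi)=\lambda(\chi^q)$, so (1) and (3) together say that $\lambda$ is admissible. The orbit of $\chi$ is of type (3) in Corollary \ref{series} if $\chi\neq\chi^q$, and of type (2) if $\chi=\chi^q$. In both cases the factor of $\Omega_0\Omega_1$ involving $y=y_\chi$ is $D(y)D(-y)C(y)$. The theorem follows from the last identity in \eqref{littlewood}.
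\end{proof}

\begin{remark}
For a cuspidal $\pi(\theta)$, conditions (1) and (3) say that $\theta^*=\theta^{q^n}$, which is the condition in \cite{Pr}. Condition (2) is then empty for $n>1$. For $n=1$ it excludes $\chi=\theta,\theta^q$, which are the exceptions noted there.
\end{remark}

The basechange $\pi_\lambda^\E$ of \cite{Sh} is the representation of $\GL_{2n}(\E)$ with the same parameter $\lambda$. Its multiplicities can be arbitrarily large, but they still determine those of $\pi_\lambda$.

\begin{cor}
The character $\chi$ appears in $\pi_\lambda$ if and only if $m(\pi_\lambda^\E,\chi\times\chi^q)$ is odd.
\end{cor}

\begin{proof}
Combine Theorem \ref{twisted} with the congruence of \cite[Section 2]{Pr}. One can also argue directly. Admissibility means the same over $\F$ and $\E$. The involution $\nu_i\mapsto\alpha_i+\alpha_{i+1}-\nu_i$ of $\NN$ has one fixed point if all rows of $\alpha=\lambda(\chi)$ are even, and none otherwise.
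\end{proof}

\begin{example}
Let $q=n=2$, and let $\chi$ have order 3. The constituents are given by $\lambda(\chi)=(2)$, by $\lambda(1)=(2,2)$, by $\lambda(1)=(1^4)$, and by $\lambda(\theta)=(1)$ with $\theta$ of order 5. Their dimensions $7,20,64,21$ add up to $112$, the index of $\GL_2(\F_4)$ in $\GL_4(\F_2)$.
\end{example}

\section{Periods for unitary groups}\label{s-unitary}

In this section $\F_{q^r}^\times$ is replaced by $M_r=\{x\in\overline\F^\times:x^{(-q)^r}=x\}$, and $q$ by $-q$ in the definitions of orbits, norms and $\Gamma$. Let $\prod_f p_{\kappa(f)}(f)$ be the class function on $\U_N(\F)$ with values $\prod_fQ^{\mu(f)}_{\kappa(f)}((-q)^{|f|})$. By Ennola duality for Green functions \cite{Ka}, the products of the $R_r(\xi)$ are again the Deligne--Lusztig characters. By \cite{LS}, the irreducible characters are $\pi_\lambda=\pm\prod_\varphi s_{\lambda(\varphi)}(\varphi)$. See \cite{TV} for this formulation.

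\begin{thm}\label{unitary}
The following multiplicities vanish unless $\lambda$ is admissible. For admissible $\lambda$ they are as follows.
\begin{enumerate}
\item For a character $\chi_1\times\chi_2$ of $\U_a(\F)\times\U_b(\F)\subset\U_{a+b}(\F)$,
$$m(\pi_\lambda,\chi_1\times\chi_2)=\Big|\sum_{\nu\in\NN}(-1)^{|\nu|}\Big|.$$
In particular it is at most $1$ if $\chi_1\neq\chi_2$.
\item For a character $\chi\circ\det$ of the Levi subgroup $\GL_n(\E)\subset\U_{2n}(\F)$, put $(\chi_1,\chi_2)=(\chi,\chi^{-q})$, $\alpha=\lambda(\chi)$ and $n_i=1+\alpha_i-\alpha_{i+1}$. Then
$$m(\pi_\lambda,\chi)=\begin{cases}\prod_in_i&\text{if }\chi\neq\chi^{-q},\\ \prod_{i\text{ odd}}[n_i\text{ odd}]\prod_{i\text{ even}}n_i&\text{if }\chi=\chi^{-q}.\end{cases}$$
\end{enumerate}
\end{thm}

\begin{proof}
Let $a_\mu(t)$ be the polynomial giving the order of the centralizer of a unipotent element of type $\mu$ in $\GL_{|\mu|}(\F_t)$. The coefficient of $p_\kappa(y)/z_\kappa$ on the left side of Lemma \ref{count} is
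$$\sum_{\mu,\nu}\frac{w_1^{|\mu|}w_2^{|\nu|}Q_\kappa^{\mu\cup\nu}(t)}{a_\mu(t)a_\nu(t)}\qquad\text{or}\qquad\sum_\mu\frac{w^{|\mu|}Q_\kappa^{\mu\cup\mu}(t)}{a_\mu(t^2)},$$
according as the algebra is split or not. So the lemma is an identity of rational functions of $t$, and holds for $t=(-q)^e$. The $f$-primary classes of our two subgroups are indexed by the same partitions as for their linear counterparts. Their centralizer orders are $(-1)^N$ times the denominators above. Therefore Proposition \ref{gauss}, with $-q$ for $q$, holds for the form equal to $(-1)^N\MM$ in degree $N$.

Since $|M_r|=(-1)^r((-q)^r-1)$, the values of $L_0$, $L_1$ and $B$ on the $R_r(\xi)$ acquire the factors $(-1)^{r/2}$, $(-1)^r$ and $(-1)^r$. Multiply the form in degree $N$ by $\iota^N$, where $\iota=\sqrt{-1}$. This removes the factors from $L_0$ and $B$, and leaves $(-\iota)^r$ in $L_1$. So Corollary \ref{series} holds up to a fourth root of unity depending only on $\lambda$, after replacing $y_\varphi$ by $(-\iota)^{|\varphi|}y_\varphi$ in $\Omega_1$.

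In (1), the term $\nu$ in the proof of Theorem \ref{linear} is multiplied by $-\iota$ to the power $|\alpha|+|\beta|-2|\nu|$ or $o(\nu)+|\alpha|-|\nu|$. On $\NN$ this is a constant times $(-1)^{|\nu|}$. If $\chi_1\neq\chi_2$ the set $\NN$ is a product of intervals, which gives the bound 1.

In (2), the factor involving $y_\chi$ is $D(y)^2C(y)$ if $\chi\neq\chi^{-q}$, and $D(-\iota y)D(\iota y)C(y)$ otherwise. By \eqref{littlewood}, the coefficient of $s_\alpha$ is $\sum_{\nu\prec\alpha}1$ in the first case, and $\iota^{-|\alpha|}\sum_{\nu\prec\alpha}(-1)^{\nu_1+\nu_3+\cdots}$ in the second. Taking absolute values completes the proof.
\end{proof}

\section{Cuspidal representations: extensions of higher degree}\label{s-higher}

Let $\K/\F$ have degree $d\geq2$. Put $N=dn$ and $H=\GL_n(\K)\subset\GL_N(\F)$. Let $\pi=\pi(\theta)$ be a cuspidal representation of $\GL_N(\F)$. Its character is
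$$\Theta=(-1)^{N-1}\sum_{x\in\F_{q^N}^\times}\theta(x)P_N(x).$$
An irreducible representation $\rho$ of $H$ can appear in $\pi$ only if
\begin{equation}\label{central}
\F^\times\text{ acts on $\rho$ by }\theta|_{\F^\times}.
\end{equation}

\begin{thm}\label{higher}
Suppose $d\geq3$ and $(q,d,n)\neq(2,3,1)$. Then an irreducible representation $\rho$ of $\GL_n(\K)$ appears in $\pi$ if and only if \eqref{central} holds. In the excluded case $\pi|_H=\theta+\theta^2+\theta^4$.
\end{thm}

We begin with estimates valid for all $d\geq2$. Assume \eqref{central}, and put $\gamma(h)=\tr\rho(h)/\dim\rho$, so that
\begin{equation}\label{sum}
\frac{m(\pi,\rho)}{\dim\rho}=\frac1{|H|}\sum_{h\in H}\Theta(h)\overline{\gamma(h)}.
\end{equation}
For $e\mid N$, let $H_e$ be the set of $h\in H$ which are primary for an orbit of size $e$. The function $\Theta$ vanishes on $H$ outside these sets. For $x$ of degree $e$ over $\F$, put
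$$W_e=\frac1{|H|}\sum_{h\in H}|P_N(x)(h)|.$$
Then $H_e$ contributes to \eqref{sum} at most $W_e$ times the number of $x$ of degree $e$.

Put $\eta(T)=\prod_{i\geq1}(1-T^{-i})$ and $\vartheta(T)=\sum_{j\in\Z}T^{-j^2}$. The numerical constants below come from the bounds
$$\begin{array}{c|cccccc}T&2&\sqrt8&3&4&8&9\\\hline \eta(T)>&0.288&0.527&0.5&0.688&0.859&0.876\end{array}$$
and $\vartheta(8)<1.251$, $\vartheta(16)<1.126$, $\vartheta(81)<1.025$.

Let $w_T(a,l)$ be the proportion of elements of $\GL_a(\F_T)$ which are unipotent with $l$ Jordan blocks. By \cite[Section 6]{CL},
$$\sum_aw_T(a,l)Z^a=\frac{Z^l}{|\GL_l(\F_T)|}\prod_{i=1}^l(1-ZT^{-i})^{-1}.$$
Extending the product to all $i\geq1$ gives
\begin{equation}\label{blocks}
w_T(a,l)\leq\frac{T^{-l^2}}{(T^{-1})_l}\,b_{a-l},\qquad\text{where}\quad\sum_jb_jZ^j=\prod_{i\geq1}(1-ZT^{-i})^{-1},\quad b_j=\frac{T^{-j}}{(T^{-1})_j}.
\end{equation}

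\begin{lemma}\label{weight}
Put $c=\frac12-\frac1d$, $g=\gcd(d,e)$ and $T=q^{de/g}$. Then
$$W_e\leq\eta(\sqrt T)^{-g}\,\vartheta(T)^{g-1}\,q^{cN^2/e-N/2}.$$
\end{lemma}

\begin{proof}
Put $t=q^e$. The algebra $\K\otimes\F(x)$ is a product of $g$ fields with $T$ elements. So a primary class of $H$ consists of unipotent classes in groups $\GL_{a_i}(\F_T)$, $1\leq i\leq g$, where $a=\sum a_i$ satisfies $T^a=q^N$. If these have $l_i$ blocks and $l=\sum l_i$, then $\ell(h)=\ell=ld/g\leq N/e$. Also $|P_N(x)(h)|\leq t^{\ell(\ell-1)/2}$.

By Poisson summation, $\sum_{j\in\Z}T^{-(j-s)^2}\leq\vartheta(T)$ for real $s$. Since $\sum l_i^2=l^2/g+\sum(l_i-l/g)^2$, the sum of $T^{-\sum l_i^2}$ over all $(l_i)$ with sum $l$ is at most $\vartheta(T)^{g-1}T^{-l^2/g}$. Moreover
$$t^{\ell(\ell-1)/2}T^{-l^2/g}=t^{c\ell^2}T^{-l/2}\leq q^{cN^2/e-N/2}\,T^{(a-l)/2}.$$
Using \eqref{blocks}, and summing over $j_i=a_i-l_i$, we get
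$$W_e\leq\eta(T)^{-g}\vartheta(T)^{g-1}q^{cN^2/e-N/2}\Big(\sum_jb_jT^{j/2}\Big)^g.$$
The last sum is $\eta(T)/\eta(\sqrt T)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Put $\Delta=q^{cN^2-N/2}$. The subgroup $\F^\times$ contributes $(q-1)\Theta(1)/|H|$ to \eqref{sum}, and this is at least $(q-1)\eta(q)\Delta>0.288(q-1)\Delta$. Assume first that $(d,n)\neq(3,1),(4,1),(3,2)$. We bound the other terms using only $|\gamma|\leq1$.

The rest of $H_1$ is empty if $n=1$. For $n\geq2$, by \eqref{blocks} it contributes at most
$$(q-1)\eta(q^d)^{-2}q^{c(N-d)^2-(N-d)/2}\leq(q-1)\eta(8)^{-2}q^{-6}\Delta<0.022(q-1)\Delta.$$
On $H_e$ we have $|\Theta|\leq e\,q^{N^2(1/(2e)-c)}\Delta$, and this bound decreases with $e$ for $2\leq e\leq N$. So it also bounds the total contribution of all $H_{e'}$ with $e'\geq e$. Together with Lemma \ref{weight}, this gives the following bounds, in units of $\Delta$.
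\begin{itemize}
\item If $n=1$ and $d\geq5$, all $e\geq2$ together contribute at most $2q^{-d(d-4)/4}\leq1/4$ for $d\geq6$, and at most $5q^{-5}<1/4$ for $d=5$.
\item If $n\geq2$ and $d\geq5$, all $e\geq2$ contribute at most $2q^{-N^2/20}\leq1/16$.
\item If $n\geq2$ and $d=4$, all $e\geq3$ contribute at most $3q^{-N^2/12}<0.08$. By the lemma, $e=2$ contributes at most $2.4q^{2-N^2/8}<0.04$.
\item If $n\geq3$ and $d=3$, all $e\geq4$ contribute at most $9q^{-9}$ for $n=3$ and $4q^{-N^2/24}$ for $n\geq4$, hence at most $1/16$. By the lemma, $e=3$ contributes at most $11q^{3-N^2/9}\leq11/64$. For even $n$, $e=2$ contributes at most $2q^{2-N^2/12}\leq2^{-9}$.
\end{itemize}
In each case the elements outside $\F^\times$ contribute less than $0.26(q-1)\Delta$ in total, so $m(\pi,\rho)>0$.

For $(d,n)=(3,1)$ and $(4,1)$, comparison of character values gives respectively
\begin{align*}
\pi|_H&=\theta+\theta^q+\theta^{q^2}+(q-2)\Ind_{\F^\times}^H\theta,\\
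\pi|_H&=\Ind_{\E^\times}^H(\theta+\theta^q)-\sum_{i=0}^3\theta^{q^i}+(q-1)(q^2-q-1)\Ind_{\F^\times}^H\theta.
\end{align*}
In the second formula the four characters subtracted are distinct and occur in the first term. This settles both cases.

Let $(d,n)=(3,2)$ and $t=q^3$. The set $H_1\setminus\F^\times$ contributes at most $(q-1)^2(q^2-1)/(t(t-1))<1$. The classes of $\GL_2(\F_t)$ give
$$W_2=\frac{(q^2-1)(q^4-1)}{q^6-1},\quad W_3=\frac3{t-1}\Big(1+\frac1t+\frac1{t(t+1)}\Big),\quad W_6=\frac3{q^6-1}.$$
So $H_2$, $H_3$, $H_6$ contribute less than $q^2-q$, $3$, $3$. The total, $q^2-q+7$, is less than $(q-1)\eta(q)q^3$ for $q\geq3$.

For $q=2$, the identity contributes $9765/3528$. If $\dim\rho>1$, then $|\gamma|\leq2/7$ off the centre of $H$, and the six other central elements contribute at most $1/28$. We conclude since $9765/3528>1/28+18/7$.

Finally let $q=2$ and $\rho=\chi\circ\det$. Subtract from $\Theta|_H$ the cuspidal characters of $H$ attached to $\theta,\theta^2,\theta^4$; this does not change the multiplicity of $\rho$. Let $\zeta$ have order 3, and put $s=\theta(\zeta)+\theta(\zeta^2)\leq2$. The difference is $9744$ at the identity and $-42s$ on the class with eigenvalues $\zeta,\zeta^2$. It is $7\sum_{i=0}^2\theta(x^{2^i})$ at $\diag(x,x^2)$ for $x\in\F_8\setminus\F_2$, and vanishes on all other classes. If $j$ of the characters $\theta,\theta^2,\theta^4$ restrict to $\chi^3$ on $\F_8^\times$, then
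$$m(\pi,\chi)=\frac{9744}{3528}-\frac{42s}{63}+\frac{7j-3}7=\frac{7-2s}3+j\geq1.\qedhere$$
\end{proof}

\section{Cuspidal representations: the quadratic case}

We keep the notation of Section \ref{s-higher}, with $\K=\E$, and put $Q=q^2$. The representations of $H$ of dimension one are covered by Theorem \ref{twisted}.

\begin{thm}\label{quadratic}
Suppose that $q>2$ or $n\geq12$. Then an irreducible representation $\rho$ of $\GL_n(\E)$ with $\dim\rho>1$ appears in the cuspidal representation $\pi$ of $\GL_{2n}(\F)$ if and only if \eqref{central} holds.
\end{thm}

The bound $|\gamma|\leq1$ no longer suffices, so we first prove better ones. The induction through parabolic subgroups follows an idea of Gluck \cite{Gl}.

\begin{lemma}\label{ratio}
Let $\rho$ be an irreducible representation of $\GL_n(\E)=\GL(V)$ with $\dim\rho>1$. Then $\dim\rho\geq Q^{n-1}-1$, and the following hold.
\begin{enumerate}
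\item For unipotent $u\neq1$, one has $-1/(Q-1)\leq\gamma(u)\leq1/Q$.
\item If $U$ is the unipotent radical of the $(a,b)$ parabolic, then $\dim\rho^U\leq(Q^{-a}+Q^{-b})\dim\rho$.
\item Suppose all irreducible factors over $\E$ of the characteristic polynomial of $h$ have the same degree $k\geq2$. Then $|\gamma(h)|\leq2nQ^{\epsilon-n}$, where $\epsilon=2$ if $k=2$, and $\epsilon=1$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For a hyperplane $V'$, let $U'$ be the unipotent radical of its stabilizer, and $\rho'=\rho^{U'}$. The $Q^{n-1}-1$ nontrivial characters of $U'$ are conjugate, so they occur in $\rho$ with the same multiplicity. This multiplicity is positive because the conjugates of $U'$ generate $\mathrm{SL}(V)$. This gives the dimension bound.

Call $\rho$ a \emph{Weil representation} if it occurs in the representation induced from a character of the stabilizer of $V'$. It is then that induced representation, possibly with a character removed. Put $\{j\}=(Q^j-1)/(Q-1)$. On $\mathbb P(V)$, a unipotent $u\neq 1$ has between 1 and $\{n-1\}$ fixed points, and $U$ has $\{a\}+\{b\}$ orbits. Since $\{j\}/\{n\}\leq Q^{j-n}$, this proves (1) and (2) for Weil representations. For all other $\rho$, Frobenius reciprocity shows that $\rho'$ contains no character of $\GL(V')$, so we can argue by induction on $n$.

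(1) The value $\gamma(u)$ is real, as $u$ is conjugate to $u^{-1}$. For $n=2$ only cuspidal $\rho$ remain, and $\gamma(u)=-1/(Q-1)$. For $n\geq3$, choose a $u$-stable $V'$ on which $u$ is nontrivial. Induction applies to $\rho'$. On $\rho/\rho'$, the element $u$ permutes the eigenspaces of $U'$ and fixes at most $Q^{n-2}-1$ of them. So its trace there has absolute value at most $\dim(\rho/\rho')/Q$.

(2) The statement is trivial if $ab=0$. Otherwise write $U=\Hom(V/W,W)$ with $\dim W=a$, and choose $V'\supset W$. Let $\tau$ be the value of $\gamma$ on transvections. The group $X=U\cap U'$ has order $Q^a$ and its nontrivial elements are transvections, so
$$\frac{\dim\rho^X}{\dim\rho}=Q^{-a}+(1-Q^{-a})\tau.$$
Likewise $\delta=\dim\rho'/\dim\rho$ equals $Q^{1-n}+(1-Q^{1-n})\tau\geq\tau$. The group $U$ acts on $\rho'\subset\rho^X$ through the unipotent radical of the $(a,b-1)$ parabolic of $\GL(V')$. By induction its invariants make up a proportion $p'\leq\min(1,Q^{-a}+Q^{1-b})$ of $\rho'$. Therefore
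$$\frac{\dim\rho^U}{\dim\rho}\leq Q^{-a}+(1-Q^{-a})\tau-\delta(1-p').$$
For $\tau\leq0$ this is at most $Q^{-a}$. For $\tau>0$ it is at most $Q^{-a}+\tau(p'-Q^{-a})\leq Q^{-a}+Q^{-b}$, by (1).

(3) Fix $k$, and let $E_n$ be the maximum of $Q^{n-\epsilon}|\gamma(h)|$ over all $\rho$ and $h$ in question. Let $h_1\in\GL_k(\E)$ have irreducible characteristic polynomial. Properly induced class functions vanish at $h_1$. The coefficient of $p_{|\nu|}$ in $s_\nu$ is $\pm1/|\nu|$ for hooks $\nu$, and 0 otherwise. Hence an irreducible character $\sigma$ vanishes at $h_1$ unless its parameter is a hook on a single orbit $\varphi$, and then $|\sigma(h_1)|\leq|\varphi|\leq k$. In particular $E_k\leq1.1k$.

For $n>k$, choose an $h$-stable $W$ of dimension $k$. Put $b=n-k$ and $U=\Hom(V/W,W)$. The characters of $U$ fixed by $h$ correspond to the maps $W\to V/W$ commuting with $h$. The nonzero ones are injective, and there are at most $Q^b-1$ of them. All injective maps occur in $\rho$ with the same multiplicity. So $\rho/\rho^U$ contributes at most $\prod_{i=1}^{k-1}(Q^b-Q^i)^{-1}$ to $|\gamma(h)|$. This is at most $\frac43Q^{\epsilon-n}$ for $k=2$, and at most $0.36Q^{\epsilon-n}$ for $k\geq3$.

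By (2), the constituents $\sigma\otimes\sigma'$ of $\rho^U$ with $\dim\sigma'>1$ contribute at most $(Q^{-k}+Q^{-b})E_bQ^{\epsilon-b}$. The constituents with $\sigma'=\xi\circ\det$ are obtained, once each, by removing a horizontal strip of size $b$ from the partition which $\rho$ attaches to $\xi$. Only those $\sigma$ given by a hook on a single orbit have nonzero trace at $h|_W$. If $\rho$ is supported on one orbit, there are at most two such $\sigma$, each with trace of modulus at most 1. Otherwise the whole partition at $\xi$ must be removed. Then there is at most one such $\sigma$, or there are two and both are supported on orbits of size 1. In all cases these constituents have total trace at most $k$ in absolute value.

Dividing this last bound by $Q^{n-1}-1$ and adding the three contributions, we get
$$E_n\leq(1+Q^{k-b})E_b+1.2k.$$
Thus $E_{2k}\leq3.4k$. For $b\geq2k$ we have $2bQ^{k-b}\leq k/4$, so $E_n\leq2n$ by induction.
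\end{proof}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Let $\sigma,\sigma'$ be the cuspidal representations of $H$ attached to $\theta$ and $\theta^q$. They are not isomorphic.

\emph{The case $n=2$.} Let $S=\{\diag(x,x^q):x\in\E^\times\}$, let $U$ be the upper triangular unipotent subgroup, and $\psi$ a nontrivial character of $U$. Comparison of values gives
\begin{equation}\label{gl4}
\pi|_H=\sigma+\sigma'+\Ind_S^H\theta-\Ind_{\F^\times U}^H\theta\psi.
\end{equation}
The last induced representation contains $\rho$ once. The group $S$ has $q-1$ orbits on the nontrivial characters of $U$, each with stabilizer $\F^\times$. So $\Ind_S^H\theta$ contains $\rho$ at least $q-1$ times, and $m(\pi,\rho)\geq q-2$.

From now on $n\geq3$. We multiply \eqref{sum} by $q^n$, and measure all contributions on this scale.

\emph{The main term.} For unipotent $u\in H$ the number $\ell(u)$ is even, so $\Theta(u)=-P_{2n}(1)(u)>0$. Proposition \ref{gauss} with $\chi=1$ gives
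$$W_1=\frac1{q^n-1}-\frac2{q^{2n}-1}=\frac1{q^n+1}.$$
Also $\kappa=q^n\Theta(1)/|H|\geq\prod_{i\text{ odd}}(1-q^{-i})\geq1-q^{-1}-q^{-3}$. By Lemma \ref{ratio}(1), $H_1$ contributes at least
$$(q-1)\Big(\kappa-\frac{1-\kappa}{Q-1}\Big)\geq M(q):=q-2+\frac{q-1}{q(q+1)}.$$
Here $M(2)=1/6$, and $M(q)\geq7/6$ for $q\geq3$.

\emph{Elements primary over $\E$.} Let $H^\circ$ be the set of elements of the $H_e$, $e$ even, which are primary over $\E$. It contains $H_{2n}$. On $H^\circ$ we have $\Theta=(-1)^n(\sigma+\sigma')$. By Cauchy--Schwarz, $H^\circ$ contributes at most $\sqrt2\,q^n/\dim\rho$. For $n\geq4$ this is at most $1.5q^{2-n}$.

\emph{The rest of $H_2$.} Here $h$ has eigenvalues $x,x^q\in\E\setminus\F$ with multiplicities $a,b\geq1$. It lies in a Levi subgroup of type $(a,b)$, and fixes no nontrivial character of the unipotent radical. So $|\gamma(h)|\leq Q^{-a}+Q^{-b}$ by Lemma \ref{ratio}(2). The contribution is at most
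\begin{equation}\label{etwo}
(q^2-q)q^n\sum_{\substack{a+b=n\\a,b\geq1}}W_{a,b}(Q^{-a}+Q^{-b}),\qquad W_{a,b}=\sum_{i,j\geq1}w_Q(a,i)w_Q(b,j)|(Q)_{i+j-1}|.
\end{equation}
We have $|(Q)_{i+j-1}|\leq Q^{\binom{i+j}2}(Q^{-1})_i$. So by \eqref{blocks} the term $(i,j)$ is at most
$$\eta(Q)^{-2}\,Q^{-n+i-(j-i)(j-i-1)/2}/(Q^{-1})_{a-i}.$$
Summing over $j$ and then over $i\leq a$, and using symmetry, gives $W_{a,b}\leq c_1Q^{-\max(a,b)}$ with $c_1=\frac{2Q}{Q-1}\eta(Q)^{-3}$. One has $c_1<3.4$ for $q\geq3$, and $c_1<8.2$ for $q=2$. Since $\sum_{a+b=n}Q^{-|a-b|}<1.2$, the expression \eqref{etwo} is at most $c_1(n+0.2)(q-1)q^{1-n}$.

\emph{The case $n\geq5$.} For $e\geq3$, Lemma \ref{weight} gives $W_e\leq c_2q^{-n}$ with $c_2=\eta(Q)^{-2}\vartheta(Q^2)$. One has $c_2<1.34$ for $q\geq3$, and $c_2<2.4$ for $q=2$. Lemma \ref{ratio}(3) applies on $H_e$ with $k=e/\gcd(2,e)$, and $k=2$ only for $e=4$. A proper divisor of $2n$ is $n$ or at most $n-2$, so at most $q^n(1+1/(q^2-q))$ values of $x$ remain. The contribution of $H\setminus H_1$ is therefore at most
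$$1.5q^{2-n}+c_1(n+0.2)(q-1)q^{1-n}+2c_2n\Big(1+\frac1{q^2-q}\Big)q^{2-n}+[n\text{ even}]\,2c_2nq^{8-2n}.$$
Apart from the parity factor, each term decreases with $q$ and with $n$. For $q=3$ the sum is less than $1.08$ at $n=5$, and less than $0.63$ at $n=6$. So it is less than $7/6$ for all $q\geq3$ and $n\geq5$. For $q=2$ and $n\geq12$ it is less than $0.14<1/6$.

\emph{The case $n=4$, $q\geq3$.} Directly from the definition,
$$W_{1,3}=\frac{2(Q+1)}{Q^3(Q-1)},\qquad W_{2,2}=\frac{(Q+2)^2}{Q^2(Q^2-1)}.$$
So \eqref{etwo} is at most $8.1(q^2-q)q^{-4}\leq0.6$. The set $H_4\setminus H^\circ$ consists of regular semisimple elements without eigenvalues in $\E$. Each of the $q^4-q^2$ values of $x$ gives one class, of weight $1/(q^4-1)$. On these classes a Weil representation has trace of modulus at most 1. By the character table in \cite{St}, any other $\rho$ has trace of modulus at most 8 and dimension at least $(Q-1)(Q^3-1)$. So $|\gamma|\leq1/(Q^3-1)$, and the contribution is at most $q^4/(q^6-1)<0.12$. With $H^\circ$, the total is less than $0.6+0.12+1/6<7/6$.

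\emph{The case $n=3$, $q\geq3$.} Here we estimate $m(\pi,\rho)$ itself, to which $H_1$ contributes at least $M(q)q^{-3}\dim\rho$. Put $k_\rho=1$ for Weil representations and $k_\rho=3$ otherwise. For $x\in\E\setminus\F$ let $s=\diag(x,x,x^q)$, and let $su$ represent the other class with this semisimple part. These two classes contribute
\begin{equation}\label{gl6}
-\big(\theta(x)+\theta(x^q)\big)\,\frac{\overline{\tr\rho(s)-\tr\rho(su)}}{Q(Q-1)}.
\end{equation}
The character table of $\GL_3$ \cite{St} gives $|\tr\rho(s)-\tr\rho(su)|\leq k_\rho Q$, and $|\tr\rho|\leq k_\rho$ on $H_3$. Also $W_3=1/(q^3+1)$. So $H\setminus H_1$ contributes at most
$$k_\rho\Big(\frac{2q}{q+1}+\frac{q^3-q}{q^3+1}\Big)+\sqrt2.$$
If $\rho$ is not a Weil representation, then $\dim\rho\geq(Q-1)(Q^2-1)$, and the main term exceeds $27>9+\sqrt2$. If it is, then $\dim\rho\geq Q^2+Q$. The main term then exceeds $8>3+\sqrt2$ for $q\geq4$. For $q=3$ it is at least $35/9>3/2+6/7+\sqrt2$. This completes the proof.
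\end{proof}

\begin{remark}
Some hypothesis is needed when $q=2$. For $n=2$, formula \eqref{gl4} shows that the four cuspidal representations of $\GL_2(\F_4)$ other than $\sigma,\sigma'$ do not appear in $\pi$. For $n=3$, take $\theta$ of order 21, and $\rho$ induced from the character $(\xi\circ\det)\times1$ of the $(2,1)$ parabolic, with $\xi$ of order 3. Then $H_1$ contributes $(9765\cdot21+315\cdot21\cdot5+3780)/181440=4/3$ to $m(\pi,\rho)$. The terms \eqref{gl6} contribute $-4/3$, and $H^\circ$ and $H_3$ contribute 0. So $m(\pi,\rho)=0$. We have not decided whether there are exceptions for $q=2$ and $4\leq n\leq11$.
\end{remark}

\end{document}
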